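\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hub}{hub}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\sS}{\mathsf{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Bounded common fundamental domains]{Bounded Borel fundamental domains common to finitely many lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finitely many lattices in $\R^d$ which have the same covolume, and whose sum is direct, admit a common fundamental domain that is bounded and Borel. This answers a question of Kolountzakis on generic families of lattices, which had been settled for two lattices. In particular, for almost every choice of $N$ rotations of $\Z^d$, there is a Borel set, of diameter bounded in terms of $d$ and $N$, that meets every translate of each of them in exactly one point.
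\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Steinhaus problem and common fundamental domains}
A \textit{fundamental domain} of a lattice $\Lambda\subset\R^d$ is a set that contains exactly one point of every coset of $\Lambda$. Steinhaus asked whether a single subset of the plane can be a fundamental domain of all the rotations of $\Z^2$. Jackson and Mauldin \cite{JM} constructed such a set by transfinite induction, while Croft \cite{Cr} and Beck \cite{Be} showed that it cannot be both bounded and measurable.

Kolountzakis \cite{K1} began the study of the finite version of the problem. Here one is given lattices $\Lambda_1,\dots,\Lambda_N$ of the same covolume and seeks a set $E$ with
\begin{align}
\sum_{\lambda\in\Lambda_j}\one_E(x+\lambda)=1,\qquad j=1,\dots,N. \label{tiling}
\end{align}
Some independence between the lattices is needed: the three sublattices of index two in $\Z^2$ have no common fundamental domain. Two existence theorems are proved in \cite{K1}. If the sum $\Lambda_1+\dots+\Lambda_N$ is direct, then \eqref{tiling} has a \textit{bounded} solution, obtained from the axiom of choice. If the sum of the dual lattices is direct, then a \textit{measurable} set, in general unbounded, satisfies \eqref{tiling} almost everywhere.

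\subsection{Boundedness and measurability}
Kolountzakis asked whether the two properties can be had together, that is, whether lattices of equal covolume that satisfy a genericity condition have a bounded measurable common fundamental domain \cite[Question 4]{K2}.

For $N=2$ no genericity is needed. Han and Wang \cite{HW} found a measurable common fundamental domain for any two lattices of equal covolume, and Grepstad and Kolountzakis \cite{GK} recently found a bounded one; see also Spyridakis \cite{Sp}. The proof in \cite{GK} goes through an equidecomposition of two parallelepipeds, that is, a perfect matching in a bipartite graph. For $N\ge3$, a solution of \eqref{tiling} is a perfect matching in an $N$-uniform hypergraph, and neither Hall's theorem nor the integrality of flows is available.

\subsection{Statements of main results}
We answer the question for every $N$.

\begin{thm}\label{main}
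Let $\Lambda_1,\dots,\Lambda_N$ be lattices in $\R^d$ of the same covolume, and suppose that the sum $\Lambda_1+\dots+\Lambda_N$ is direct. Then there is a bounded Borel set $E\subset\R^d$ such that \eqref{tiling} holds for every $x\in\R^d$.

If the covolume is $1$ and each lattice has a basis of vectors of length at most $\beta$, then the diameter of $E$ can be bounded in terms of $d$, $N$ and $\beta$ only.
\end{thm}

The hypothesis is the one under which \cite{K1} produces a bounded set without measurability. The example of a genericity condition suggested in \cite{K2} is that the sum of the \textit{dual} lattices be direct. The two conditions are equivalent in the plane, where the dual of a lattice of covolume $1$ is its rotation by a right angle. They are also equivalent for rotations of $\Z^d$ in any dimension. For other families with $d\ge3$ we make no claim under the dual condition alone.

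The theorem of Croft and Beck therefore has no analogue for generic finite sets of rotations.

\begin{cor}\label{rotations}
Let $d\geq2$ and $N\ge1$. There is $R=R(d,N)$ such that, for almost every $(g_1,\dots,g_N)\in SO(d)^N$, some Borel set of diameter at most $R$ meets every translate of each $g_j\Z^d$ in exactly one point. For $d=2$ and rotations through the angles $\theta_j$, it suffices that the numbers $e^{i\theta_j}$ be linearly independent over $\mathbb{Q}(i)$.
\end{cor}

For lattices of different covolumes we obtain a criterion for multiple tiling.

\begin{cor}\label{multiple}
Suppose that the sum of the lattices $\Lambda_1,\dots,\Lambda_N$ is direct, and let $k_1,\dots,k_N$ be positive integers. There is a bounded Borel set with exactly $k_j$ points in every coset of $\Lambda_j$, for all $j$, if and only if $k_j\vol(\R^d/\Lambda_j)$ does not depend on $j$.
\end{cor}

\subsection{Latin hypercubes}
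Since the sum is direct, each coset of $\Lambda_1+\dots+\Lambda_N$ is a copy of $\Lambda_1\times\dots\times\Lambda_N$. Equation \eqref{tiling} says that $E$ meets each axis-parallel line of this product once. For $N=3$ such a set is an infinite Latin square. It is not hard to write one down on a single coset, but there is no Borel way of choosing an origin in every coset.

We therefore cover a large ball by overlapping finite boxes, hand every line to one of the boxes that it meets, and solve a finite design problem in each box. If the lines are handed out at random, according to a positive fractional solution of \eqref{tiling}, then the only obstruction in a box is a system of linear equations (section \ref{sec box}). These equations can be enforced by exchanging a few lines between neighbouring boxes (section \ref{sec rows}), provided that there is an integer-valued, possibly signed, solution close to the fractional one. Finding it is the only step that is not local, and it rests on a homological argument (section \ref{sec round}).

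\subsection{Related work}
Fractional solutions of \eqref{tiling} are given by convolutions of fundamental domains; see Kolountzakis and Wolff \cite{KW}. For two lattices, Speegle \cite{Spe} has studied the passage from fractional tilings to tilings by sets.

Our plan of passing from a real solution to an integer one, and then to a set, follows the Borel circle squaring of Marks and Unger \cite{MU}. So does the idea of placing rounding errors along the boundaries of nested finite sets. Proposition \ref{rounding} replaces their rounding of flows.

The main external input is Keevash's theorem on partite designs \cite{Ke2}. The way we apply it, by setting aside a reserve, covering most of the rest and then covering the leftover, is standard in design theory. The signed cubes that we use throughout go back to Graver and Jurkat \cite{GJ} and Wilson \cite{Wi}. Lemma \ref{sparse} is a version, for arrays, of the bounded integral designs of \cite{Ke1}; we give a direct proof.

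\subsection{Notation}
We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$ for a constant $C$, and $o(1)$ for a quantity that tends to $0$ as $n\to\infty$. We put $\T=\R/\Z$, and $B(R)$ is the closed Euclidean ball of radius $R$ about the origin. An event is \textit{very likely} if it fails with probability $O(\exp(-n^c))$ for some $c>0$. The intersection of polynomially many such events is again very likely. Besides the inequalities of Chernoff and Hoeffding, we use the following consequence of Markov's inequality for the exponential moment. If $\xi_a\in[0,t]$ are independent and $\sum_a\E\xi_a\le t$, then
\begin{align}
\mathbb{P}\Big(\sum_a\xi_a>\lambda t\Big)\le e^{2-\lambda}. \label{tail}
\end{align}

\section{Combinatorial background}

\subsection{Lines, sheets and rows}\label{lines}
Let $N\ge2$ and $Q=V_1\times\dots\times V_N$, where $|V_j|=n$ for all $j$. A \textit{$j$-line} is a subset of $Q$ obtained by fixing all coordinates except the $j$-th. A \textit{sheet} is obtained by fixing all coordinates except two. A \textit{row} is the family of the $n$ lines of one direction inside one sheet. Thus each sheet has two rows, and each line belongs to $N-1$ rows.

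Let $\cG$ be a family of lines. We call $\cG$ \textit{$t$-sparse} if it has at most $t$ members in every row, and \textit{balanced} if it has equally many members in the two rows of every sheet. We call $\cG$ \textit{decomposable} if some subset of $Q$ meets each line of $\cG$ exactly once and meets no other line. A decomposable family is balanced.

If the $i$-th coordinate is free on a sheet $\Pi$, and $v\in V_i$, let $\Pi(v)$ be the line $\{x\in\Pi:x_i=v\}$. We call $\cG$ \textit{$(\rho,c,s)$-typical} if, for every $i$ and any $s'\le s$ distinct sheets $\Pi_1,\dots,\Pi_{s'}$ on which the $i$-th coordinate is free,
$$\big|\#\{v\in V_i:\Pi_1(v),\dots,\Pi_{s'}(v)\in\cG\}-\rho^{s'}n\big|\le cn.$$

\subsection{Designs and matchings}
A line is specified by $N-1$ coordinates, so $\cG$ is an $N$-partite $(N-1)$-uniform hypergraph. The following is the case of \cite[Theorem 1.7]{Ke2} in which one decomposes into complete $(N-1)$-uniform hypergraphs on $N$ vertices. It is trivial for $N=2$.

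\begin{thm}[Keevash]\label{Keevash}
For $N\ge2$ and $0<\rho<1$ there are $c>0$, $s$ and $n_0$ such that, for $n\ge n_0$, every balanced $(\rho,c,s)$-typical family of lines is decomposable.
\end{thm}

We also need the following case of \cite[Theorem 1.2]{EGJ}.

\begin{thm}[Ehard--Glock--Joos]\label{nibble}
For $N\ge2$ there are $\gamma>0$ and $D_0$ with the following property. Let $D\ge D_0$. Let $\mathcal H$ be an $N$-uniform hypergraph with degrees at most $D$, codegrees at most $D^{1/2}$ and at most $\exp(D^{\gamma^2})$ edges. Given at most $\exp(D^{\gamma^2})$ sets $F$ of edges, each of size at least $D^{3/2}$, there is a matching that contains at least $(1-D^{-\gamma})|F|/D$ edges of each $F$.
\end{thm}

The next two results are from \cite{Ha} and \cite{BF}.

\begin{thm}[Haxell]\label{Haxell}
Suppose that the vertices of a finite graph of maximal degree at most $D$ are partitioned into non-empty classes of size at least $2D$. Then some independent set meets every class.
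\end{thm}

\begin{thm}[Beck--Fiala]\label{BeckFiala}
Let $A$ be a finite real matrix whose columns have $\ell^1$-norm at most $t$. For every real vector $v$ there is an integer vector $v'$ with $\|A(v-v')\|_\infty\le2t$.
\end{thm}

\subsection{Borel combinatorics}
A Borel graph of bounded degree has a Borel proper colouring with finitely many colours, and hence a Borel maximal independent set \cite{KST}. Whenever we choose one of countably many objects subject to a Borel condition, we take the first in a fixed enumeration, so that the choice is Borel.

The next lemma is the method of conditional probabilities.

\begin{lem}\label{derandom}
Consider a Borel graph in which every closed neighbourhood has at most $M$ vertices. To each vertex $y$ attach, in a Borel way, a random variable $\xi_y$ with finitely many values, and an event $A_y$ determined by the variables in the closed neighbourhood of $y$. Suppose that the variables are independent and that $\mathbb P(A_y)<(2M)^{-M}$ for all $y$. Then there is a Borel assignment of values for which no $A_y$ occurs.
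\end{lem}

\begin{proof}
Take a finite Borel colouring in which distinct vertices at distance at most two have different colours, and fix the variables one colour at a time. A variable affects at most $M$ events. By Markov's inequality, it has a value, of positive probability, that multiplies the conditional probability of each of these events by at most $2M$. Two variables of the same colour affect no common event, so these choices do not interfere. At the end, the conditional probability of $A_y$ is at most $(2M)^M\mathbb P(A_y)<1$, and so it is $0$.
\end{proof}

Let $\Z^k$ act freely on a set $X$. For $K\subset X$ write $\mathcal N_r(K)=\{-r,\dots,r\}^k\cdot K$. The following theorem, on the existence of what is now called a Borel toast, is due to Gao, Jackson, Krohne and Seward; see \cite[Theorem 5.5]{MU}.

\begin{thm}\label{toast}
Let $k\ge2$, and let $\Z^k$ act freely and in a Borel way on a standard Borel space $X$. There is a Borel family of non-empty finite sets, called pieces, which cover $X$, each of which lies in one orbit, and such that any two distinct pieces $K,K'$ satisfy
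$$\mathcal N_3(K)\subset K',\qquad\text{or}\qquad\mathcal N_3(K')\subset K,\qquad\text{or}\qquad\mathcal N_3(K)\cap K'=\emptyset.$$
\end{thm}

A piece that contains a point of $\mathcal N_1(K)\setminus K$ must contain $\mathcal N_3(K)$, and the pieces that contain $K$ form a chain. Hence there is a smallest piece $K^+$ that strictly contains $K$, and the pieces $K,K^+,K^{++},\dots$ exhaust the orbit.

\section{The problem inside one box}\label{sec box}

The families of lines that we shall meet do not have constant density. In this section we extend Theorem \ref{Keevash} to them. We keep the notation of section \ref{lines}.

\begin{prop}\label{box}
Fix $N\geq2$ and $\rho,\epsilon\in(0,1/3]$. Let $f:Q\to[\rho/n,1/(\rho n)]$ be such that $p(\ell):=\sum_{x\in\ell}f(x)\le1$ for every line $\ell$. Let $\cG^0$ contain each line $\ell$ independently with probability $p(\ell)$. Then with probability $1-o(1)$, uniformly in $f$, every balanced family $\cG$ for which $\cG\triangle\cG^0$ is $n^{1-\epsilon}$-sparse is decomposable.
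\end{prop}

We begin with a lemma that will be used again in the next section.

\begin{lem}\label{select}
Fix $b\ge1$ and $0<\epsilon<1$, and let $n$ be large. Let $\mathcal V$ be a finite set with distinguished subsets, called rows, of size at most $n$. Suppose that every element lies in at least one and at most $b$ rows. Consider finitely many tasks, each with a list of at least $m>0$ options, where an option is a subset of $\mathcal V$ of size at most $b$. Suppose that every element belongs to at most $mn^{-\epsilon}$ options, counted over all lists.

Then one can choose an option for each task so that the chosen sets are disjoint and their union has at most $n^{1-\epsilon/3}$ elements in every row.
\end{lem}

\begin{proof}
Cut each row into at most $\lceil n^{1-\epsilon/2}\rceil$ bundles of size at most $\lceil n^{\epsilon/2}\rceil$. Join two options if they meet a common bundle. The degrees of this graph are at most $b^2\lceil n^{\epsilon/2}\rceil mn^{-\epsilon}\le m/2$. By Theorem \ref{Haxell} we can choose pairwise non-adjacent options, one for each task. They are disjoint, and their union has at most $b$ elements in each bundle.
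\end{proof}

\begin{proof}[Proof of Proposition \ref{box}]
Put $f'=f-\rho/(2n)$ and $p'=p-\rho/2$, so that $p'(\ell)=\sum_{x\in\ell}f'(x)\ge\rho/2$. We generate $\cG^0$ as a disjoint union $\mathcal R\cup\mathcal B$, placing $\ell$ in $\mathcal R$ with probability $\rho/2$ and in $\mathcal B$ with probability $p'(\ell)$. Let $\kappa=\rho(\rho/2)^N$, and mark each $x\in Q$ independently with probability
$$\frac{\kappa nf'(x)}{\prod_{\ell\ni x}p'(\ell)}\le1.$$
Call $x$ \textit{active} if it is marked and its $N$ lines all lie in $\mathcal B$.

Conditionally on $\ell\in\mathcal B$, the points $x\in\ell$ are active independently, with probabilities $\kappa nf'(x)/p'(\ell)$. These add up to $\kappa n$. Let $c$ and $s\ge N$ be given by Theorem \ref{Keevash} for the density $\rho/2$. By Hoeffding's inequality it is very likely that
\begin{enumerate}
\item every line of $\mathcal B$ has $\kappa n+O(n^{2/3})$ active points, and
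\item $\mathcal R$ is $(\rho/2,n^{-1/3},s)$-typical.
\end{enumerate}
Assume (1) and (2), and let $\cG$ be as in the statement. We decompose $\cG$ in three steps.

\textbf{Covering most of $\mathcal B$.}
Let $\mathcal H$ be the hypergraph with vertex set $\mathcal B\cap\cG$ whose edges are the active points with all their lines in $\cG$. Its codegrees are at most $1$. The lines that cross a given line make up $N-1$ rows, so only $O(n^{1-\epsilon})$ of them belong to $\cG^0\setminus\cG$. Hence all degrees of $\mathcal H$ are $\kappa n+O(n^{1-\epsilon})$.

For each row that contains at least $n^{3/4}$ vertices, let $F$ be the set of edges through these vertices. Each edge of $F$ passes through exactly one of them. Theorem \ref{nibble} gives a matching that leaves a sparse set of vertices uncovered. More precisely, let $\mathcal K$ consist of the uncovered vertices and of $\cG\setminus\cG^0$. Then $\mathcal K$ is $n^{1-\epsilon'}$-sparse for some $\epsilon'=\epsilon'(N,\epsilon)>0$.

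\textbf{Covering the leftover.}
Regard each $\ell\in\mathcal K$ as a task. A point of $\ell$ whose other $N-1$ lines lie in $\mathcal R\cap\cG$ provides an option, namely the set of these lines. Apply (2) to the $N-1$ sheets through $\ell$. Since $\mathcal R\setminus\cG$ is sparse, each task has $\gg n$ options. A given line occurs in at most one option for each member of $\mathcal K$ that crosses it, and so in at most $Nn^{1-\epsilon'}$ options. By Lemma \ref{select}, we can cover $\mathcal K$ by points with pairwise disjoint sets of lines, using an $o(n)$-sparse part of $\mathcal R\cap\cG$.

\textbf{Covering the reserve.}
What remains of $\cG$ is balanced, because we have removed a decomposable subfamily from a balanced family. It differs from $\mathcal R$ by an $o(n)$-sparse family, so it is $(\rho/2,c,s)$-typical for large $n$. It is decomposable by Theorem \ref{Keevash}.
\end{proof}

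\section{Arrays with prescribed row sums}\label{sec rows}

Fix $r\ge1$ and $\delta>0$, and let $W=W_1\times\dots\times W_r$ with $\delta n\le|W_i|\le n$. In the application, $W$ will be a family of $j$-lines and $r=N-1$. Accordingly, a \textit{row} of $W$ is a subset obtained by fixing all coordinates but one. For $u,v:W\to\Z$ we write $u\sim v$ if $u$ and $v$ have the same sum on every row. We call $v$ \textit{$t$-sparse} if the sum of $|v|$ on every row is at most $t$.

\begin{prop}\label{switch}
For every $0<\epsilon<1$ there is $\epsilon'>0$ with the following property. Place the points of $W$ independently in $W^+$, in $W^-$, or in neither, the first two outcomes each having probability at least $\delta$. Then with probability $1-o(1)$, for every $u:W\to\Z$ whose row sums are at most $n^{1-\epsilon}$ in absolute value, there are $A^\pm\subset W^\pm$ such that $v=\one_{A^+}-\one_{A^-}$ is $n^{1-\epsilon'}$-sparse and $v\sim u$.
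\end{prop}

We first find a sparse array without restrictions on its values.

\begin{lem}\label{sparse}
For every $0<\epsilon<1$ there is $\epsilon'>0$ such that the following holds for large $n$. Suppose that the row sums of $u:W\to\Z$ are at most $n^{1-\epsilon}$ in absolute value. Then there is a random $v:W\to\Z$ such that $v\sim u$ and $v$ is $n^{1-\epsilon'}$-sparse in every outcome, and $\E|v(w)|\le n^{-\epsilon'}$ for all $w\in W$.
\end{lem}

\begin{proof}
We use induction on $r$.

\textbf{Base case, $r=1$.} Place the sum of $u$ at a uniformly random point.

\textbf{Induction step.} Write $W=W'\times\{1,\dots,m\}$, and let $u_a$ be the slice of $u$ at height $a$. We make three successive random choices. After each one we condition on a very likely event, which at most doubles the relevant expectations.

First, choose independent arrays $v_a\sim u_a$ on $W'$ by the induction hypothesis, with some exponent $\epsilon_1\le\epsilon$. By \eqref{tail} we may condition on $\sum_a|v_a(w)|\le n^{1-\epsilon_1/2}$ for all $w\in W'$. The array $q=\sum_a(u_a-v_a)$ on $W'$ then satisfies
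$$q\sim0,\qquad|q(w)|\le2n^{1-\epsilon_1/2}.$$

Second, split each $q(w)$ into $|q(w)|$ units of the same sign, and send each unit to an independent, uniformly random height. Let $q_a$ be the resulting slice at height $a$, and put $\bar q_a=q_1+\dots+q_a$. A row sum of $\bar q_a$ has mean zero, since $q\sim0$. It is a sum of at most $2n^{2-\epsilon_1/2}$ independent variables bounded by $1$. By Hoeffding's inequality we may condition on all these row sums being at most $n^{1-\epsilon_1/5}$ in absolute value. Since $\E|q_a(w)|\ll n^{-\epsilon_1/2}$, we may also require each $q_a$ to be $n^{1-\epsilon_1/5}$-sparse. Note that $\sum_a|q_a(w)|=|q(w)|$.

Third, for $0<a<m$ choose independent arrays $s_a\sim\bar q_a$ by the induction hypothesis, with some exponent $\epsilon_2$. By \eqref{tail} we may condition on $\sum_a|s_a(w)|\le n^{1-\epsilon_2/2}$ for all $w$. Put $s_0=s_m=0$. Since $\bar q_0=0$ and $\bar q_m=q\sim0$, we have $s_a\sim\bar q_a$ for all $0\le a\le m$.

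Let $v$ be the array whose slice at height $a$ is
$$v_a+q_a-s_a+s_{a-1}.$$
This slice is equivalent to $v_a$, and hence to $u_a$. The slices add up to $\sum_av_a+q=\sum_au_a$. Therefore $v\sim u$. The bounds above give the other two properties for any $\epsilon'<\min(\epsilon_1/5,\epsilon_2/2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{switch}]
Let $w,w'\in W$ differ in every coordinate. For $U\subset\{1,\dots,r\}$, let $w^U$ agree with $w'$ on $U$ and with $w$ elsewhere. The signed cube $\sum_U(-1)^{|U|}\one_{\{w^U\}}$ has zero row sums. Thus, for a sign $\sigma$,
\begin{align}
\sigma\one_{\{w\}}\sim\sum_{U\neq\emptyset}\sigma(-1)^{|U|+1}\one_{\{w^U\}}. \label{cube}
\end{align}
Call $w'$ \textit{admissible} for $(w,\sigma)$ if each $w^U$ on the right lies in $W^+$ or in $W^-$ according to the sign of its coefficient.

Given $w,\sigma$ and $w'_1,\dots,w'_{i-1}$, the conditions with $\max U=i$ hold independently for the different values of $w_i'$, each time with probability at least $\delta^{2^r}$. By Chernoff's inequality, it is very likely that $\gg n$ values of $w_i'$ satisfy them, for all such data. In that case every $(w,\sigma)$ has $\gg n^r$ admissible points. Assume this.

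By Lemma \ref{sparse} we may suppose that $u$ is $n^{1-\epsilon_1}$-sparse for some $\epsilon_1>0$. Regard each of the $|u(w)|$ signed units at $w$ as a task. Its options are the sets $\{w^U:U\ne\emptyset\}$ with $w'$ admissible. Fix a point $z\in W$ and $U\neq\emptyset$. At most $n^{|U|-\epsilon_1}$ tasks agree with $z$ outside $U$, and at most $n^{r-|U|}$ points $w'$ agree with $z$ on $U$. Hence $z$ belongs to at most $2^rn^{r-\epsilon_1}$ options.

Lemma \ref{select} now gives disjoint options with a sparse union. Replacing each unit of $u$ by the corresponding right hand side of \eqref{cube} gives $v$.
\end{proof}

\section{Rounding modulo one}\label{sec round}

From now on, $\Lambda_1,\dots,\Lambda_N$ are as in Theorem \ref{main}, rescaled to have covolume $1$. We may assume that $N\ge2$. Then $d\ge2$, because $\R$ has only one lattice of covolume $1$. Implied constants depend only on $d$, $N$ and $\beta$.

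The chosen bases identify $G=\Lambda_1\oplus\dots\oplus\Lambda_N$ with $\Z^{dN}$. Let $D_j$ be the half-open parallelepiped spanned by the basis of $\Lambda_j$. A coset of $\Lambda_j$ in $\R^d$ is called a \textit{$j$-line}, and $X_j=\R^d/\Lambda_j$ is the space of $j$-lines. The group $\bigoplus_{i\ne j}\Lambda_i$ acts freely on $X_j$. For a function $a$ of bounded support and a line $\ell$, put
$$Pa(\ell)=\sum_{x\in\ell}a(x),$$
and let $P_ja$ be the restriction of $Pa$ to $X_j$. Equation \eqref{tiling} reads $P\one_E=1$.

\subsection{Chains}
Let $U\subset\{1,\dots,N\}$, and let $\Gamma_U=\bigoplus_{i\in U}\Lambda_i$ act freely on a space $X$. Each orbit is the vertex set of a product of $|U|$ copies of the standard cubical complex of $\R^d$. A cell is given by a base point $x\in X$ and, for each $i\in U$, a set of $q_i$ basis vectors of $\Lambda_i$. Its \textit{degree} is $(q_i)_{i\in U}$.

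A \textit{chain} assigns a coefficient in $\R$ or $\T$ to every cell of a given degree. Thus it is a finite tuple of functions on $X$, and a chain of degree zero is a function. The cubical boundary operators $\partial_i$ of the factors commute and satisfy $\partial_i^2=0$. We write $\Delta_U=\prod_{i\in U}\partial_i$. This operator maps chains of degree $(1,\dots,1)$ to functions.

For the action of $G$ on $\R^d$ we write $\Delta=\partial_1\cdots\partial_N$. The operator $P_j$ extends, componentwise, to chains of bounded support with $q_j=0$. It commutes with $\partial_i$ for $i\ne j$, and $P_j\partial_j=0$. In particular, $P\Delta h=0$ whenever $h$ has bounded support. The aim of this section is the following approximate converse.

\begin{prop}\label{rounding}
There is a constant $C_1\geq1$ with the following property. Let $R\ge1$, and let $a$ be a real Borel function supported in $B(R)$ such that $Pa$ is integer-valued. Then there are a real Borel function $z$ and a real Borel chain $h$ of degree $(1,\dots,1)$ such that
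\begin{enumerate}
\item $Pz=0$, $|z|\le C_1$, and $z$ is supported in $B(C_1)$;
\item $h$ is supported in $B(C_1R)$;
\item $a-z-\Delta h$ is integer-valued.
\end{enumerate}
\end{prop}

\subsection{Borel primitives}
We first work with no restriction on supports.

\begin{lem}\label{primitive}
Let $U\ne\emptyset$, and let $\Gamma_U$ act freely and in a Borel way on a standard Borel space $X$.
\begin{enumerate}
\item[(a)] Every Borel function $X\to\T$ equals $\Delta_Uc$ for some $\T$-valued Borel chain $c$.
\item[(b)] Let $c$ be a $\T$-valued Borel chain of degree $(1,\dots,1)$ with $\Delta_Uc=0$. Then
$$c\equiv\sum_{i\in U}\partial_ik_i+\zeta\pmod1,$$
where the $k_i$ are $\T$-valued Borel chains, and $\zeta$ is a real Borel chain with coefficients $O(1)$ and $\Delta_U\zeta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t\ge0$, let $T_t$ be the direct sum of the groups of $\T$-valued chains whose degrees satisfy $q_i\ge1$ for all $i$ and $\sum_i(q_i-1)=t$. These groups form a complex under the total differential $\dd=\sum_i\pm\partial_i$, where $\partial_i$ is omitted on components with $q_i=1$. We augment it by the group $T_{-1}$ of functions, with $\dd=\Delta_U$ on $T_0$.

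\begin{claim}\label{homology}
On a single orbit, this complex is exact at $T_{-1}$ and at $T_0$. It is exact at $T_1$ if $d\ge3$. If $d=2$, every cycle in $T_1$ is the sum of a boundary and of chains $c_i$, $i\in U$, where $c_i$ has $q_i=2$ and is $\Lambda_i$-invariant.
\end{claim}

\begin{proof}
The finitely supported integer cochains of the cubical complex of $\R^d$ form an exact sequence
$$0\to C^0\to C^1\to\dots\to C^d\to\Z\to0,$$
whose last map is the sum of the coefficients. Hence $F=(C^1\to\dots\to C^d)$, placed in degrees $0,\dots,d-1$, has cohomology $C^0$ in degree $0$, cohomology $\Z$ in degree $d-1$, and no other. All these groups are free, so the K\"unneth formula computes the cohomology of $F^{\otimes U}$.

The complex $(T_t)_{t\ge0}$ is $\mathrm{Hom}(F^{\otimes U},\T)$, and $\mathrm{Hom}(\cdot,\T)$ is exact. Its homology in degree $0$ is therefore $\mathrm{Hom}((C^0)^{\otimes U},\T)=T_{-1}$, the isomorphism being induced by $\Delta_U$. Its homology in degree $1$ vanishes if $d\ge3$. If $d=2$, it is the direct sum over $i\in U$ of the groups $\mathrm{Hom}(\Z\otimes(C^0)^{\otimes(U\setminus i)},\T)$. Extend a homomorphism in the $i$-th summand to $\Z\otimes(C^1)^{\otimes(U\setminus i)}$, and compose it with $C^2\to\Z$ in the $i$-th factor. This gives a $\Lambda_i$-invariant representative.
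\end{proof}

We prove (a) and (b) together. Let $y$ be the given Borel cycle, in $T_{-1}$ or in $T_0$, and take pieces as in Theorem \ref{toast}. For each piece $K$, Claim \ref{homology} gives chains on the orbit of $K$ with
$$\dd k_K=y,\qquad k_K-k_{K^+}=\dd m_K+c_K.$$
Here $c_K=0$ in case (a) or if $d\ge3$. Otherwise $c_K$ is a sum of invariant chains as in the claim. These choices can be made Borel in $K$. Indeed, the least point of $K$ in a Borel linear order identifies its orbit with $\Gamma_U$, and a continuous surjection between compact metrisable groups has a Borel right inverse.

Let $\one_K$ act on chains by restriction to the cells based in $K$, and put
$$e_K=\dd(\one_Km_K)+\one_Kc_K,\qquad H_K=k_K+\sum_{K'\subsetneq K}e_{K'},$$
where the sum runs over pieces. The chain $e_K$ vanishes outside $\mathcal N_1(K)$. It equals $k_K-k_{K^+}$ at every $x$ with $\mathcal N_1(x)\subset K$. A piece $K'\subsetneq K^+$ that is not contained in $K$ is disjoint from $\mathcal N_3(K)$. It follows that $H_{K^+}=H_K$ at every $x$ with $\mathcal N_1(x)\subset K$. Hence the chains $H_K$ stabilise, as $K$ increases, to a Borel chain $k$ on $X$, and
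$$\dd k=y+\sum_K\dd(\one_Kc_K).$$
This proves (a), and also (b) for $d\ge3$.

In the remaining case, lift the coefficients of $c_K$ to $[0,1)$. The components of the lift $\tilde c_K$ are still invariant, so $\tilde c_K$ is a real cycle. The real chain $\zeta_K=\dd(\one_K\tilde c_K)$ has coefficients $O(1)$ and satisfies $\Delta_U\zeta_K=0$. It is supported on the points $x$ for which $\mathcal N_1(x)$ meets both $K$ and its complement. By Theorem \ref{toast}, these sets are disjoint for distinct pieces. Thus (b) holds with $\zeta=-\sum_K\zeta_K$.
\end{proof}

\subsection{Proof of Proposition \ref{rounding}}
We show by induction on $j=0,\dots,N$ that
\begin{align}
a\equiv z_j+\partial_1\cdots\partial_jh_j\pmod1. \label{induction}
\end{align}
Here $z_j$ is a real Borel function with $Pz_j=0$, of size $O(1)$ and supported in $B(O(1))$. The chain $h_j$ is $\T$-valued, Borel and supported in $B(O(R))$, and it has degree $1$ in the first $j$ factors and $0$ in the others. The proposition follows from the case $j=N$ on lifting $h_N$ to $[0,1)$.

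For $j=0$ take $z_0=0$ and $h_0=a \bmod 1$. Let $j\ge1$, and put
$$\Delta'=\partial_1\cdots\partial_{j-1},\qquad\Delta''=\partial_{j+1}\cdots\partial_N,$$
an empty product being the identity. Applying $P_j$ to \eqref{induction} for $j-1$ gives $\Delta'P_jh_{j-1}=0$. By Lemma \ref{primitive}(a), applied to each component, there is a Borel chain $c$ on $X_j$ with $P_jh_{j-1}=\Delta''c$. Then $\Delta'\Delta''c=0$, and Lemma \ref{primitive}(b) gives
$$c\equiv\sum_{i\ne j}\partial_ik_i+\zeta,\qquad\Delta'\Delta''\zeta=0,$$
with $\zeta$ real and of size $O(1)$.

For a chain $k$ on $X_j$, let $\sigma k$ be the chain on $\R^d$ that is supported in $D_j$ and satisfies $P_j\sigma k=k$. Define a $\T$-valued chain and a real function by
$$c^*=\sum_{i\ne j}\partial_i\sigma k_i+\sigma\zeta,\qquad z^*=\Delta'\Delta''\sigma\zeta.$$
Both are supported in $B(O(1))$, and $z^*=O(1)$. We have $P_iz^*=0$ for $i\ne j$ because $P_i\partial_i=0$, and $P_jz^*=\Delta'\Delta''\zeta=0$. Moreover, $P_jc^*=c$ and $\Delta'\Delta''c^*\equiv z^*$. Therefore $h'=h_{j-1}-\Delta''c^*$ satisfies
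$$P_jh'=0,\qquad a\equiv(z_{j-1}+z^*)+\Delta'h'.$$

Finally, join each point $x$ of the support of $h'$ to the point of $(x+\Lambda_j)\cap D_j$ by the lattice path that adjusts the $d$ coordinates in order. Give this path the coefficient $h'(x)$. The paths stay in $B(O(R))$, and each $j$-line carries finitely many of them. Their sum is a Borel chain $h_j$ with $\partial_jh_j=h'-\sigma P_jh'=h'$. This gives \eqref{induction} with $z_j=z_{j-1}+z^*$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{The boxes}
Let $\|\cdot\|$ be the maximum norm on $G\cong\Z^{dN}$, and put $\|x-y\|=\infty$ if $x-y\notin G$. We have $|\gamma|\ll\|\gamma\|$ on $G$, and $\|\lambda\|\ll|\lambda|$ on each single $\Lambda_j$. Let $L$ be a large integer and $n=(8L+1)^d$. No implied constant below depends on $L$.

Choose a Borel set $Y\subset B(L)$ that is maximal subject to $\|y-y'\|>L$ for distinct $y,y'\in Y$. The \textit{box} with centre $y\in Y$ is
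$$Q=\{x\in\R^d:\|x-y\|\le4L\},$$
and we write $y=y_Q$. All boxes lie in $B(C_0L)$, for a constant $C_0$. For each $x$ in the union of the boxes, choose a box $Q(x)\ni x$ in a Borel way. By maximality we can arrange that $\|x-y_{Q(x)}\|\le L$ for every $x\in B(L)$.

Since the sum of the lattices is direct, a box is a product of $N$ sets of size $n$. Its lines, in the sense of section \ref{lines}, correspond bijectively to the lines of $\R^d$ that meet it. A \textit{row} in $\R^d$ is the family of all $j$-lines in a coset of $\Lambda_i+\Lambda_j$, where $i\ne j$. The rows of a box are the traces of these rows.

Call two boxes \textit{adjacent} if some line meets both. Two points of $B(C_0L)$ on one line are at $\|\cdot\|$-distance $O(L)$, and the centres are $L$-separated. Hence each box is adjacent to at most $M=O(1)$ boxes, including itself.

The \textit{hub} of a $j$-line $\ell$ is the box $\hub(\ell)=Q(x)$, where $x$ is the point of $\ell\cap D_j\subset B(L)$. A \textit{link} is a triple $(Q,Q',j)$ with $Q\ne Q'$ such that some $j$-line meets $Q$ and has hub $Q'$. In that case, the coordinates of $y_Q-y_{Q'}$ outside $\Lambda_j$ are at most $5L$ in absolute value. So the $j$-lines that meet both boxes form a product
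\begin{align}
W(Q,Q',j)=\prod_{i\ne j}W_i,\qquad3^{-d}n\le|W_i|\le n. \label{face}
\end{align}

Put $\eta=1/(4C_1)$. The next lemma moves mass towards the origin without changing line sums.

\begin{lem}\label{sweep}
There is a linear operator $\sS$, from functions supported in $B(C_0L)$ to functions supported in $B(\eta L)$, with $P\sS a=Pa$. It is a sum of $O(1)$ operators of the form $a\mapsto\pm(a\one_A)(\cdot-\gamma)$, where $A$ is Borel, $\gamma\in G$ and $\|\gamma\|\ll L$.
\end{lem}

\begin{proof}
Partition $B(C_0L)\setminus B(\eta L)$ into $O(1)$ Borel sets $A$ of diameter at most $\eta L/(4N)$. For each $A$ pick $x_A\in A$, and pick $\lambda_j\in\Lambda_j$ within distance $O(1)$ of $-x_A/N$. Write $\lambda_U=\sum_{j\in U}\lambda_j$. Replace a unit mass at $x\in A$ by
$$\sum_{\emptyset\ne U\subset\{1,\dots,N\}}(-1)^{|U|+1}\one_{\{x+\lambda_U\}},$$
and leave masses in $B(\eta L)$ where they are. This preserves all line sums. For $U\ne\emptyset$ and large $L$,
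$$|x+\lambda_U|\le\Big(1-\frac1N\Big)|x|+\frac{\eta L}{4N}+O(1)\le\Big(1-\frac1{2N}\Big)|x|.$$
We obtain $\sS$ by iterating this operation $O(1)$ times.
\end{proof}

\subsection{A fractional solution}
A \textit{system} is a Borel family $F=(F_Q)$ of real functions, indexed by the boxes, with $F_Q$ supported in $Q$. We put $\Sigma F=\sum_QF_Q$. For a function $a$ supported in the union of the boxes, let $\iota a$ be the system with $(\iota a)_Q(x)=a(x)$ if $Q(x)=Q$, and $(\iota a)_Q(x)=0$ otherwise. Thus $\Sigma\iota a=a$.

\begin{lem}\label{fractional}
There are a constant $\rho\in(0,1/3]$ and a system $f$ such that $P\Sigma f=1$ and $\rho/n\le f_Q\le1/(\rho n)$ on $Q$, for every box $Q$.
\end{lem}

\begin{proof}
Let
$$\phi=\one_{D_1}*\dots*\one_{D_N}*\frac{\one_{B(L/2)}}{\vol B(L/2)}.$$
Every factor has integral $1$, and $P_j\one_{D_j}=1$, so $P\phi=1$. For large $L$, the function $\phi$ is supported in $B(L)$, satisfies $0\le\phi\ll1/n$, and is $\gg1/n$ on $B(L/4)$.

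Let $b=n^{-1}\sum_Q\one_Q$, so that $b\ll1/n$. By Lemma \ref{sweep}, $\sS b$ is $O(1/n)$ and is supported in $B(L/4)$. Hence $\phi-\rho\sS b\ge0$ if $\rho$ is a small enough constant. Put
$$f_Q=\frac\rho n\one_Q+\big(\iota(\phi-\rho\sS b)\big)_Q.$$
Then $P\Sigma f=\rho Pb+P\phi-\rho P\sS b=1$, and the bounds hold for small $\rho$.
\end{proof}

\subsection{An integer solution}
We measure systems by the seminorm
\begin{align}
[F]=\sup_{Q,\,Q',\,\mathbf r}\Big|\sum_{\ell\in\mathbf r,\ \hub(\ell)=Q'}PF_Q(\ell)\Big|, \label{seminorm}
\end{align}
where $Q,Q'$ run over boxes and $\mathbf r$ over rows. Each sum has at most $n$ non-zero terms.

\begin{lem}\label{BF system}
For every system $F$ there is an integer-valued system $F'$ such that $e=F-F'$ satisfies
$$[e]+[\iota\Sigma e]+[\iota\sS\Sigma e]\ll1.$$
\end{lem}

\begin{proof}
The sums in \eqref{seminorm} for the three systems are linear forms in the variables $e_Q(x)$. A unit mass in a system enters $N(N-1)$ of these sums. By Lemma \ref{sweep}, the absolute values of the coefficients of any one variable therefore add up to $O(1)$.

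Apply Theorem \ref{BeckFiala} separately to the finitely many variables of each box. The contribution of each box to each form is then $O(1)$. Each form involves $O(1)$ boxes, because $\sS$ moves points through $\|\cdot\|$-distance $O(L)$.
\end{proof}

\begin{prop}\label{integer}
There is an integer-valued system $g$ with $P\Sigma g=1$ and $[g-f]\ll n/L$.
\end{prop}

\begin{proof}
By Lemma \ref{BF system}, write $f=g^1+e$ with $g^1$ integer-valued. Put $a=\sS\Sigma e$. Then $a$ is supported in $B(\eta L)$, we have $[e]+[\iota a]\ll1$, and
$$Pa=P\Sigma e=1-P\Sigma g^1$$
is integer-valued. Let $z$ and $h$ be given by Proposition \ref{rounding} with $R=\eta L$. Both are supported in $B(L)$. We distribute $\Delta h$ and $z$ among the boxes.

Let $H_Q=\Delta(h\one_{\{x:Q(x)=Q\}})$. This function is supported within $\|\cdot\|$-distance $L+1$ of $y_Q$, and its line sums vanish. So $H$ is a system with $\Sigma H=\Delta h$ and $[H]=0$.

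Next, put $w_Q(x)=\max(0,2-\|x-y_Q\|/L)$, and $\chi_Q=w_Q/\sum_{Q'}w_{Q'}$ on $B(L)$. The denominator is at least $1$ and has $O(1)$ non-zero terms. Hence $|\chi_Q(x)-\chi_Q(x')|\ll\|x-x'\|/L$. Let $Z_Q=\chi_Qz$, so that $\Sigma Z=z$. On any line, $z$ is bounded, has sum zero, and is supported on $O(1)$ points at mutual $\|\cdot\|$-distance $O(1)$. It follows that $PZ_Q\ll1/L$, and so $[Z]\ll n/L$.

The system $F=\iota a-Z-H$ therefore has $[F]\ll n/L$ and $P\Sigma F=Pa$, and $\Sigma F=a-z-\Delta h$ is integer-valued. Apply Lemma \ref{BF system} again to write $F=F'+e'$ with $F'$ integer-valued. Then $\Sigma e'$ is integer-valued, and so is $g^2=F'+\iota\Sigma e'$. Moreover, $\Sigma g^2=\Sigma F$ and $[g^2-F]\ll1$.

The system $g=g^1+g^2$ satisfies $P\Sigma g=P\Sigma g^1+Pa=1$ and $[g-f]\le[e]+[g^2]\ll n/L$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{main}}
Put $p_Q=Pf_Q$. By Lemma \ref{fractional}, we have $\sum_Qp_Q(\ell)=1$ for every line $\ell$, and $p_Q(\ell)\ge\rho$ whenever $\ell$ meets $Q$.

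\textbf{Distributing the lines.}
Give each line $\ell$ a random \textit{owner}, equal to $Q$ with probability $p_Q(\ell)$. Give it also a \textit{tag}, which is a uniformly random ordered pair of boxes that meet $\ell$. All these choices are independent. Let $\cG^0_Q$ be the family of lines owned by $Q$.

For a link $(Q,Q',j)$, consider the lines of $W(Q,Q',j)$ with tag $(Q,Q')$. Let $W^+$ consist of those owned by $Q'$, and $W^-$ of those owned by $Q$. By \eqref{face}, Proposition \ref{switch} applies with $r=N-1$, $\delta=\min(3^{-d},\rho M^{-2})$ and $\epsilon=1/(4d)$. Let $\epsilon'\le1/2$ be the exponent it provides.

Let $A_Q$ be the event that one of the following statements fails.
\begin{enumerate}
\item For all rows $\mathbf r$ and boxes $Q'$,
$$\Big|\sum_{\ell\in\mathbf r,\ \hub(\ell)=Q'}\big(\one_{\cG_Q^0}(\ell)-p_Q(\ell)\big)\Big|\le n^{2/3}.$$
\item For every link $(Q,Q',j)$, the sets $W^\pm$ satisfy the conclusion of Proposition \ref{switch}.
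\item The family $\cG^0_Q$ satisfies the conclusion of Proposition \ref{box} with exponent $\epsilon'/2$.
\end{enumerate}
By Hoeffding's inequality and the two propositions, $\mathbb P(A_Q)=o(1)$ uniformly in $Q$.

Let $\xi_{Q'}$ record the owners and tags of the finitely many lines with hub $Q'$. The event $A_Q$ depends only on lines that meet $Q$, and hence only on the $\xi_{Q'}$ with $Q'$ adjacent to $Q$. For $L$ large, Lemma \ref{derandom} gives a Borel choice of owners and tags for which (1), (2) and (3) hold for every box. We fix this choice.

\textbf{Balancing the boxes.}
For a link $(Q,Q',j)$, define an integer array on $W(Q,Q',j)$ by
$$u_{Q,Q',j}=\big(Pg_Q-\one_{\cG^0_Q}\big)\one_{\{\hub=Q'\}},$$
and extend it by zero to all other lines. By Proposition \ref{integer} and (1), its row sums are $O(n^{1-1/d}+n^{2/3})$, which is at most $n^{1-\epsilon}$ for large $L$. We have
\begin{align}
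Pg_Q-\one_{\cG^0_Q}=\sum_{Q',j}u_{Q,Q',j}-\sum_{Q',j}u_{Q',Q,j}, \label{exchange}
\end{align}
where the sums run over links. On lines whose hub is not $Q$, this is the definition of $u$. On lines with hub $Q$, it follows from $\sum_{Q'}(Pg_{Q'}-\one_{\cG^0_{Q'}})=0$.

By (2), for each link there are $A^\pm\subset W^\pm$ such that $v_{Q,Q',j}=\one_{A^+}-\one_{A^-}$ is $n^{1-\epsilon'}$-sparse and has the same row sums as $u_{Q,Q',j}$. Transfer the lines of $A^+$ from $Q'$ to $Q$, and those of $A^-$ from $Q$ to $Q'$. Because of the tags, no line is involved in two transfers. We obtain a new Borel partition of all lines into families $\cG_Q$. Every line of $\cG_Q$ meets $Q$, and
$$\one_{\cG_Q}=\one_{\cG^0_Q}+\sum_{Q',j}v_{Q,Q',j}-\sum_{Q',j}v_{Q',Q,j}.$$
By \eqref{exchange}, $\one_{\cG_Q}$ and $Pg_Q$ have the same sum on every row. The sum of $Pg_Q$ on either row of a sheet is the sum of $g_Q$ over that sheet. Hence $\cG_Q$ is balanced. Moreover, $\cG_Q\triangle\cG^0_Q$ is $2Mn^{1-\epsilon'}$-sparse, and so $n^{1-\epsilon'/2}$-sparse for large $L$.

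\textbf{The fundamental domain.}
By (3), each $\cG_Q$ is decomposable. Let $E_Q$ be the first subset of $Q$ that meets each line of $\cG_Q$ exactly once and meets no other line. Then $E=\bigcup_QE_Q$ is a Borel subset of $B(C_0L)$. Every line belongs to exactly one $\cG_Q$, so it contains exactly one point of $E$. This is \eqref{tiling}. All the lower bounds imposed on $L$ depend only on $d$, $N$ and $\beta$, which gives the bound on the diameter. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{rotations}]
Suppose that $\sum_jg_jv_j=0$, with $v_j\in\Z^d$ and $v_k\ne0$ for some $k$. Once the other rotations are fixed, this prescribes the point $g_kv_k$ on a sphere of positive dimension, which is an event of measure zero. There are countably many such relations, so the sum of the lattices $g_j\Z^d$ is almost surely direct. For $d=2$, identify $\Z^2$ with $\Z[i]$. The sum of the lattices $e^{i\theta_j}\Z[i]$ is direct exactly when the $e^{i\theta_j}$ are linearly independent over $\mathbb Q(i)$. Now apply Theorem \ref{main} with $\beta=1$.
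\end{proof}

\begin{proof}[Proof of Corollary \ref{multiple}]
A measurable set with $k_j$ points in each coset of $\Lambda_j$ has volume $k_j\vol(\R^d/\Lambda_j)$, so the condition is necessary. Conversely, choose a sublattice of index $k_j$ in each $\Lambda_j$. These sublattices have equal covolumes and their sum is direct. The common fundamental domain given by Theorem \ref{main} is the required set.
\end{proof}

\end{document}
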